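\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\FC}{FC}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cs}{\ensuremath{C^{*}}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\set}[1]{\{\,#1\,\}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\one}{\mathbf{1}}
\let\phi\varphi

\begin{document}

\title[The \cs-Uniqueness Conjecture]{The \cs-Uniqueness Conjecture for
  Monomial Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

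\begin{abstract}
  The \cs-uniqueness conjecture asserts that a unitary representation of a
  discrete amenable group $G$ is injective on $\cs(G)$ as soon as it is
  injective on $\ell^{1}(G)$. We prove this for every countable amenable
  group and every monomial representation. More generally, we prove it
  whenever there is a system of imprimitivity whose stability groups act
  through solvable groups of bounded derived length. For arbitrary
  representations the conjecture remains open.
\end{abstract}


\maketitle

\section{Introduction}
\label{sec:introduction}

A locally compact group $G$ is called \emph{\cs-unique} if $L^{1}(G)$
carries exactly one \cs-norm, or equivalently, if every nonzero ideal of
$\cs(G)$ meets $L^{1}(G)$ nontrivially. Such a group must be amenable.
Groups of polynomial growth are \cs-unique by the 1978 work of Boidol,
Leptin, Sch\"urmann and Vahle \cite{blsv}, but some connected solvable
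groups are not (see \cite{boidol}). For discrete groups no obstruction
other than amenability is known. We refer to the assertion that every
discrete amenable group is \cs-unique, which goes back to Leung and Ng
\cite[Remark~3.6]{ln}, as the \emph{\cs-uniqueness conjecture}. The
strongest published result we know of is due to Austad and Raum \cite{ar},
who prove it for locally virtually polycyclic groups and for metabelian
groups. (The variant with $\C G$ in place of $\ell^{1}(G)$ already fails
for $\Z$; see \cite{ak}.)

These results restrict the group and allow any representation. One can
instead allow any amenable group and restrict the representation. Bekka
and Kalantar study weak equivalence of quasi-regular representations in
\cite{bk}, and Hume \cite{hume} investigates when a family of
quasi-regular representations weakly contains the regular representation,
a question that arises from the singular ideals of non-Hausdorff
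groupoids. Once subgroups are allowed to carry nontrivial characters,
continuous parameters appear, and a nonzero kernel need not contain any
finitely supported function. One then has to find a summable function in
the kernel, on a group about which nothing is known except that it is
amenable.

We show here that this is always possible. If $G$ is any countable
amenable group and $\pi$ is any direct sum of representations induced from
characters of subgroups, then $\ker\pi\subset\cs(G)$ is either zero or
contains a nonzero element of $\ell^{1}(G)$. The same is true of all
Koopman representations, twisted or not. This settles the conjecture for
these representations, with no hypothesis on the structure, growth or
torsion of $G$. We do not prove the conjecture for representations that
lack a suitable system of imprimitivity.

Section~\ref{sec:main-result} contains the precise statement and an
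outline of the argument, and Section~\ref{sec:proof} contains the proof.
Groups are discrete and countable unless they are said to be compact, and
representations are unitary. We write $L^{(d)}$ for the $d$th derived
subgroup of $L$, $\FC(L)$ for the subgroup of elements with finite
conjugacy class, and $s\cdot g$ for $sgs^{-1}$. We set $1/|K|=0$ if $K$ is
infinite. The elementary group theory we use can be found in \cite{rob}.

\section{The Main Result}
\label{sec:main-result}

Let $\pi$ be a representation of $G$ on $\H$. A \emph{system of
  imprimitivity} for $\pi$ consists of a standard Borel $G$-space $Y$ and
a projection-valued measure $P$ on $Y$ such that
$\pi(g)P(B)\pi(g)^{*}=P(gB)$. Let $G(y)$ be the stability group at
$y\in Y$. We say that the system has \emph{length at most $d$} if, for all
$g\in G$ and all Borel sets $B$,
\begin{equation}
  \label{eq:length}
  \pi(g)P(B)=P(B)\quad\text{whenever $g\in G(y)^{(d)}$ for every
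    $y\in B$.}
\end{equation}
Thus the stability groups, which may be arbitrary subgroups of $G$, are
required to act on the fibres through solvable groups of derived length at
most $d$.

\begin{thm}
  \label{thm:main}
  Let $G$ be a countable amenable group, and let $\pi$ be a representation
  of $G$ having a system of imprimitivity of length at most $d$ for some
  $d$. If $\pi$ is injective on $\ell^{1}(G)$, then $\pi$ is injective on
  $\cs(G)$.
\end{thm}

\begin{cor}
  \label{cor:main}
  Let $G$ be a countable amenable group. Suppose that $\pi$ is either
  \begin{enumerate}
  \item a direct sum of representations $\Ind_{H_{i}}^{G}\sigma_{i}$,
    where the $H_{i}$ are any subgroups and the groups $\sigma_{i}(H_{i})$
    are abelian, or solvable of bounded derived length, or
  \item the Koopman representation of a nonsingular action on a standard
    measure space, twisted by any $\T$-valued cocycle.
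  \end{enumerate}
  If the kernel of $\pi$ in $\cs(G)$ is nonzero, then it contains a
  nonzero element of $\ell^{1}(G)$.
\end{cor}
\begin{proof}
  In case (1), since $\cs(G)$ is separable, countably many summands
  already have the same kernel as $\pi$. For these we take $Y$ to be the
  disjoint union of the $G/H_{i}$. In case (2), the multiplication
  operators give a system of length at most $1$, because a cocycle with
  values in an abelian group restricts to a homomorphism on almost every
  stability group.
\end{proof}

\begin{remark}
  \label{rem:examples}
  We cannot replace $\ell^{1}(G)$ by $\C G$: consider the sum of the
  characters of $\Z$ in a proper arc. Nor does injectivity force the
  inducing subgroups to be small. Let $G=A\rtimes\Z$ with
  $A=\bigoplus_{\Z}\Z/2$, and let $\chi\in\hat A$ have a dense orbit. The
  quasi-regular representation on $G/\ker\chi$ contains
  $\Ind_{A}^{G}\chi$, and so is injective on $\cs(G)$. But all conjugates
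  of $\ker\chi$ have index two in $A$.\footnote{As far as we can see, this
    example is not compatible with \cite[Corollary~C]{hume} as stated in
    the version of December 3, 2026. We use no result from that paper.}
  What the proof produces instead is a random stability group that lies in
  a normal subgroup which is locally virtually nilpotent.
\end{remark}

Here is the plan. Since $G$ is amenable, it is enough to find a state on
$B(\H)$ that vanishes on $\pi(g)$ for all $g\ne e$. Let $N$ be the largest
normal subgroup of $G$ which is locally virtually nilpotent. We first
reduce to the case where $G$ is generated by $N$ and the elements that
centralize a finite index subgroup of $N$.

Next we use the injectivity of $\pi$ on $\ell^{1}(G)$ to carry F\o lner
subspaces of $\ell^{1}(G)$ into $\H$ without loss of dimension. The
normalized traces over these subspaces lead to an invariant state $\omega$
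which is regular on $N$ and gives weight at most $1/|K|$ to the $K$-fixed
vectors, for every subgroup $K$. This step works for every $\pi$. It
combines the usual construction of hypertraces from F\o lner projections
(see \cite{bedos}) with dimension counts in the manner of Elek \cite{elek}.

Restricting $\omega$ to the system of imprimitivity gives a
conjugation-invariant probability measure on the subgroups $H$ of $G$. The
bound on fixed vectors says that $H^{(d)}$ is unlikely to contain any
given large subgroup. The main work is to deduce that $H\subset N$ almost
surely. Results placing a random subgroup inside a radical go back to
Glasner \cite{glasner} and to Bader, Duchesne and L\'ecureux \cite{bdl};
see also \cite{cggl}. Their conclusion, amenability, gives no information
here, and we argue instead with weak mixing. Finally, a Schur multiplier
removes the values of $\omega$ off $N$.

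\section{The Proof of the Main Theorem}
\label{sec:proof}

Throughout this section, $G$, $\pi$, $(Y,P)$ and $d$ are as in
Theorem~\ref{thm:main}, and $\pi$ is injective on $\ell^{1}(G)$. A state
$\omega$ on $B(\H)$ is \emph{regular} on a subgroup $L$ if
$\omega(\pi(g))=0$ for all $g\in L\setminus\{e\}$. It is
\emph{$L$-invariant} if it is invariant under conjugation by $\pi(L)$. By
amenability, every nonempty, weak-$*$ closed, convex, $L$-invariant set of
states contains an $L$-invariant state. We call this \emph{averaging over
  $L$}.

If some state is regular on $G$, then $\pi$ weakly contains the regular
representation, which is faithful on $\cs(G)$. So our task is to produce
such a state. The following vanishing lemma is standard.

\begin{lemma}
  \label{lem:bessel}
  Let $\omega$ be $L$-invariant and regular on a subgroup $M$. If $g$ has
  infinitely many $L$-conjugates and they all lie in $gM$, then
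  $\omega(\pi(g))=0$.
\end{lemma}
\begin{proof}
  In the GNS representation, the conjugates of $g$ send the cyclic vector
  $\xi$ to an infinite orthonormal family. Each member has inner product
  $\omega(\pi(g))$ with $\xi$. Now apply Bessel's inequality.
\end{proof}

\begin{lemma}
  \label{lem:radical}
  Every group $\Gamma$ has a largest normal subgroup $\Rad(\Gamma)$ that
  is locally virtually nilpotent.
\end{lemma}
\begin{proof}
  We follow the proof of the Hirsch--Plotkin theorem
  \cite[12.1.2]{rob}. It is enough to treat the product of two such normal
  subgroups $M_{1}$ and $M_{2}$. Let $A_{i}\subset M_{i}$ be finitely
  generated, and let $X_{0}\subset M_{1}\cap M_{2}$ be generated by the
  commutators of the generators. Finitely generated virtually nilpotent
  groups are Noetherian. Hence the group $X_{1}$ generated by the
  $A_{1}$-conjugates of $X_{0}$ is finitely generated, and so is the group
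  generated by the $A_{2}$-conjugates of $X_{1}$. The latter is
  $[A_{1},A_{2}]$. Thus $\gen{A_{1},A_{2}}$ is the product of the finitely
  generated, virtually nilpotent, normal subgroups $A_{i}[A_{1},A_{2}]$.
  The product of their Fitting subgroups is nilpotent and has finite
  index.
\end{proof}

Let $N=\Rad(G)$, and let $C$ be the normal subgroup of elements of $G$
that centralize a finite index subgroup of $N$.

\begin{lemma}
  \label{lem:reduce}
  It suffices to prove Theorem~\ref{thm:main} when $G=NC$. In that case
  $\Rad(G/N)$ is trivial.
\end{lemma}
\begin{proof}
  The restriction of $\pi$ to $M=NC$ satisfies the hypotheses of the
  theorem, and $\Rad(M)=N$. If the theorem holds for $M$, then the
  canonical trace of $\cs(M)$ extends to a state on $B(\H)$. Averaging, we
  get a $G$-invariant state that is regular on $M$. Every $g\notin M$ has
  infinitely many $N$-conjugates, all in $gN$. By Lemma~\ref{lem:bessel},
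  the state is regular on $G$.

  Now assume that $G=NC$, and let $L/N=\Rad(G/N)$, so that $L=N(L\cap C)$.
  A finitely generated subgroup $D$ of $L\cap C$ centralizes a finite
  index subgroup $N_{1}$ of $N$. Then $D\cap N_{1}$ is central in $D$ and
  has finite index in $D\cap N$, while $D/(D\cap N)$ is virtually
  nilpotent. So $D$ is virtually nilpotent. Therefore $L\cap C\subset N$,
  and $L=N$.
\end{proof}

From now on we assume that $G=NC$.

\subsection{A State with Few Fixed Vectors}
\label{sec:state}

For a subgroup $K$ of $G$, let $Q_{K}$ be the projection onto the
$\pi(K)$-fixed vectors. The system of imprimitivity plays no role in this
subsection.

\begin{lemma}
  \label{lem:folner}
  Let $S$ be a subgroup of $G$, let $Z\cong\Z^{r}$ be central in $S$, and
  let $\chi\in\hat Z$. There is a state $\phi$ on $B(\H)$ such that
  $\phi(\pi(z))=\chi(z)$ for $z\in Z$, and such that
  \begin{equation*}
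    \phi(Q)\le 1/|KZ/Z|
  \end{equation*}
  for every subgroup $K\subset S$ and every projection $Q$ with
  $Q\pi(K)\subset Q\pi(\ell^{1}(Z))$.
\end{lemma}
\begin{proof}
  Fix finitely many such pairs $(K_{i},Q_{i})$, positive integers
  $m_{i}\le|K_{i}Z/Z|$, a neighborhood $O$ of $\chi$, and $\epsilon>0$.
  Choose $m_{i}$ distinct elements of each $K_{i}Z/Z$. Let $T\subset S$ be
  a set of representatives for a F\o lner set in $S/Z$ such that all but
  $\epsilon|T|$ of its points stay in it under left multiplication by all
  the chosen elements. Then the F\o lner set meets at most
  $(1/m_{i}+\epsilon)|T|$ orbits of $K_{i}$. Let $T_{i}\subset T$
  represent these orbits. For each $i$ and each $t\in T$ there are
  $t'\in T_{i}$ and $a_{i,t}\in\ell^{1}(Z)$ with
  \begin{equation}
    \label{eq:orbit}
    Q_{i}\pi(t)=Q_{i}\pi(a_{i,t}t').
  \end{equation}

  Let $w\in\ell^{1}(Z)$ be nonzero with Fourier transform supported in
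  $O$. Let $W_{n}$ be the span of the products of $w$ with at most $n$ of
  the $a_{i,t}$, repetitions allowed. Since $\ell^{1}(Z)$ is commutative,
  $\dim W_{n}$ grows at most polynomially. So we can fix $n$ with
  $\dim W_{n+1}\le(1+\epsilon)\dim W_{n}$. The subspace
  $V=\sum_{t\in T}W_{n}t$ of $\ell^{1}(S)$ has dimension $|T|\dim W_{n}$.
  Since $\pi$ is injective on $V$, there is a vector $\xi$ in a finite
  multiple of $\H$ such that $\mathcal V=\pi(V)\xi$ has the same
  dimension. We let $B(\H)$ act diagonally on this multiple, let $R$ be
  the projection onto $\mathcal V$, and put
  \begin{equation*}
    \psi(b)=\Tr(RbR)/\dim\mathcal V\quad\text{for $b\in B(\H)$.}
  \end{equation*}

  As $\ell^{1}(Z)$ is central in $\ell^{1}(S)$, \eqref{eq:orbit} shows
  that $Q_{i}\mathcal V\subset\sum_{t'\in T_{i}}Q_{i}\pi(W_{n+1}t')\xi$.
  The trace of a positive contraction is at most its rank, so
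  \begin{equation*}
    \psi(Q_{i})\le\frac{\dim Q_{i}\mathcal V}{\dim\mathcal V}
    \le(1/m_{i}+\epsilon)(1+\epsilon).
  \end{equation*}
  Also, $\mathcal V$ lies in the spectral subspace of $\pi|_{Z}$
  corresponding to $O$. Any weak-$*$ cluster point of the states $\psi$,
  as the data improve, has the required properties.
\end{proof}

\begin{prop}
  \label{prop:state}
  There is a $G$-invariant state $\omega$ on $B(\H)$ which is regular on
  $N$ and satisfies $\omega(Q_{K})\le1/|K|$ for every finitely generated
  subgroup $K$ of $G$.
\end{prop}
\begin{proof}
  Fix a finitely generated subgroup $A\subset N$ and a finite set
  $F\subset C$, and let $S=\gen{A,F}$. We will find a state that is
  regular on $A$ and satisfies the inequality for all $K\subset S$. Since
  $G=NC$, passing to a cluster point as $A$ and $F$ increase, and then
  averaging over $G$, will finish the proof.

  Choose a torsion-free nilpotent normal subgroup $A_{0}$ of finite index
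  in $A$ that is centralized by $F$, and let $Z$ be its center. Then $Z$
  is normal in $S$, and its centralizer $S_{0}$ has finite index in $S$.
  Let $E=\FC(A)$. Because roots are unique in $A_{0}$, we have
  $E\cap A_{0}=Z$ and $E\subset S_{0}$. Let $\chi\in\hat Z$ be injective,
  and let $\phi$ be given by Lemma~\ref{lem:folner} for $(S_{0},Z,\chi)$.
  Since $|\phi(\pi(z))|=1$,
  \begin{equation}
    \label{eq:mult}
    \phi(b\pi(z))=\chi(z)\phi(b)=\phi(\pi(z)b)
    \quad\text{for $z\in Z$ and $b\in B(\H)$.}
  \end{equation}

  We first claim that $\phi(\pi(g))=0$ for $g\in E\setminus Z$. Let
  $k\ge2$ be the order of $g$ modulo $Z$, and let $z=g^{k}$. Given a
  closed arc $J\subset\T$ of length less than $2\pi/k$, there is a smooth
  function $\zeta$ on $\T$ with $\zeta(t^{k})=t$ for $t\in J$. Then
  $\zeta(z)\in\ell^{1}(Z)$, and the spectral projection
  $Q=\one_{J}(\pi(g))$ satisfies $Q\pi(g^{j})=Q\pi(\zeta(z)^{j})$ for
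  $0\le j<k$. Lemma~\ref{lem:folner}, with $K=\gen g$, gives
  $\phi(Q)\le1/k$. On the other hand, by \eqref{eq:mult}, the distribution
  of $\pi(g)$ with respect to $\phi$ is carried by the $k$ roots of
  $t^{k}=\chi(z)$. Each root has mass at most $1/k$. So the distribution
  is uniform, and the claim follows.

  Next we claim that $\phi(Q_{K})\le1/|K|$ for all $K\subset S$. If $K$
  contains some $z\in Z\setminus\{e\}$, then $Q_{K}\pi(z)=Q_{K}$, and
  \eqref{eq:mult} gives $\phi(Q_{K})=0$. Otherwise
  Lemma~\ref{lem:folner} shows that $\phi(Q_{K_{0}})\le1/|K_{0}|$, where
  $K_{0}=K\cap S_{0}$. Since $Q_{K_{0}}$ commutes with $\pi(Z)$,
  \eqref{eq:mult} gives
  \begin{equation*}
    \bigl(\chi(k\cdot z)-\chi(z)\bigr)\,\phi(\pi(k)Q_{K_{0}})=0
    \quad\text{for $k\in K$ and $z\in Z$.}
  \end{equation*}
  Hence $\phi(\pi(k)Q_{K_{0}})=0$ if $k\notin K_{0}$. But $Q_{K}$ is the
  average of the operators $\pi(k)Q_{K_{0}}$ over $K/K_{0}$. Therefore
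  $\phi(Q_{K})=\phi(Q_{K_{0}})/[K:K_{0}]\le1/|K|$.

  The states satisfying both claims form a closed, convex, $A$-invariant
  set. The injective characters are dense in $\hat Z$, so by approximating
  Haar measure we find a state in this set that is regular on $Z$, and
  hence on $E$. After averaging, we may take it to be $A$-invariant.
  Consider the upper central series of $A_{0}$, followed by $A$. Suppose
  that the state is regular on one term $M$, and that $g\notin E$ lies in
  the next term. Then $g$ has infinitely many $A_{0}$-conjugates, all in
  $gM$. By Lemma~\ref{lem:bessel} and induction, the state is regular on
  $A$.
\end{proof}

\subsection{Random Stability Groups}
\label{sec:random}

For a countable group $\Gamma$, let $\Sub(\Gamma)\subset\{0,1\}^{\Gamma}$
be the compact space of subgroups. A \emph{random subgroup} $H$ of
$\Gamma$ will always have a law $\mu$ that is invariant under conjugation.

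\begin{prop}
  \label{prop:irs}
  Let $H$ be a random subgroup of a countable group $\Gamma$. Then
  $H\subset\Rad(\Gamma)$ almost surely, provided that either
  \begin{enumerate}
  \item[(a)] $H$ is almost surely abelian, or
  \item[(b)] $\mu(K\subset H)\le1/|K|$ for every finitely generated
    subgroup $K$.
  \end{enumerate}
\end{prop}

Let $U_{g}=\set{H:g\in H}$. The elements $g$ with $\mu(U_{g})>0$ form a
conjugation-invariant set which almost surely contains $H$. So we fix a
finite set $F$ of such elements and let $S=\gen F$. We will show that $S$
is virtually nilpotent in case (a) and finite in case (b). Let $D$ be the
set of $S$-conjugates of elements of $F$. Choose $\delta>0$ with
$\mu(U_{g})\ge\delta$ for all $g\in D$, and put $\eta=\delta/12$.

For a representation $\rho$ of $S$, let $E_{\rho}$ be the projection onto
the closed span of the finite-dimensional subrepresentations. We use the
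Jacobs--de~Leeuw--Glicksberg theorem \cite{dlg} in the following form:
$E_{\rho}$ belongs to the weak operator closure of $\rho(S)$. Applying
this to finite direct sums, we see that the sets
\begin{equation*}
  \set{s\in S:|\gen{(\rho(s)-E_{\rho})v,v'}|<\epsilon},
\end{equation*}
as $\rho$, $v$, $v'$ and $\epsilon>0$ vary, generate a filter
$\mathcal F$. It is invariant under conjugation. We say that a statement
holds for \emph{most} $s$ if it holds on a member of $\mathcal F$. If $v$
is in the range of $E_{\rho}$, then $\rho(s)v\to v$ in norm along
$\mathcal F$. Considering $\ell^{2}(S/L)$, we see that a subgroup $L$ of
finite index contains most $s$, whereas most $s$ avoid any given left
coset of a subgroup of infinite index.

Now let $S$ act on $L^{2}(\mu)$, and let $\mathbf E$ be the corresponding
projection. An orthonormal basis for a finite-dimensional invariant
subspace gives a map $\Phi:\Sub(\Gamma)\to\C^{n}$. It is almost everywhere
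equivariant for a homomorphism $\kappa:S\to U(n)$. Let $\K$ be the closure
of $\kappa(S)$. Since $\Phi_{*}\mu$ is $\K$-invariant, all
square-integrable functions of $\Phi$ lie in the range of $\mathbf E$.
Hence the conditional expectations $\mathbf E_{\Phi}$ increase to
$\mathbf E$, which is therefore a conditional expectation. Put
\begin{equation*}
  u_{g}=\mathbf E\one_{U_{g}}\quad\text{and}\quad
  w_{g}=\mathbf E_{\Phi}\one_{U_{g}}.
\end{equation*}
Then $su_{g}=u_{s\cdot g}$, $sw_{g}=w_{s\cdot g}$ and
$\|u_{g}\|_{2}\ge\int u_{g}\,d\mu\ge\delta$. Along $\mathcal F$,
\begin{equation}
  \label{eq:weak}
  \one_{U_{s\cdot g}}\to u_{g}\quad\text{weakly in $L^{2}(\mu)$.}
\end{equation}

We fix $\Phi$ so that $\|u_{g}-w_{g}\|_{2}<\eta$ for all $g\in F$, and
hence for all $g\in D$. Let $\K^{0}$ be the identity component of $\K$.
Then $S_{0}=\kappa^{-1}(\K^{0})$ is a normal subgroup of finite index in
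$S$. For $g\in D$ and $r>0$, define
\begin{equation*}
  M_{g}=\gen{S_{0}\cdot g}\quad\text{and}\quad
  D(g,r)=\set{h\in S_{0}\cdot g:\|w_{h}-w_{g}\|_{2}<r}.
\end{equation*}
Notice that $M_{g}$ depends only on the class $S_{0}\cdot g$, and that
$A_{g}:=M_{g}\cap S_{0}$ is normal in $S_{0}$.

\begin{lemma}
  \label{lem:cluster}
  The set $D(g,r)$ is invariant under conjugation by $M_{g}$.
\end{lemma}
\begin{proof}
  Let $Y_{g}$ be the set of $v\in\C^{n}$ such that $\kappa(g)$ fixes
  $\K^{0}v$ pointwise. If $v\notin Y_{g}$, then
  $\set{k\in\K^{0}:\kappa(g)kv=kv}$ is a proper real-analytic subset of
  $\K^{0}$, and so is Haar null. By the invariance of $\Phi_{*}\mu$,
  almost every fixed point of $\kappa(g)$ lies in $Y_{g}$. Since $g$ fixes
  each point of $U_{g}$, it follows that $w_{g}$, viewed as a function on
  $\C^{n}$, vanishes off $Y_{g}$.

  For $h\in S_{0}\cdot g$ we have $Y_{h}=Y_{g}$. Thus $M_{g}$ fixes
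  $Y_{g}$ pointwise, and so fixes every such $w_{h}$. Finally,
  $M_{g}\subset S_{0}\gen g$, and the latter group preserves the class
  $S_{0}\cdot g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:irs}(a)]
  If $h,h'\in D(g,2\eta)$, then $\|u_{h}-u_{h'}\|_{2}<6\eta<\delta$, so
  $\gen{u_{h},u_{h'}}>0$. By \eqref{eq:weak},
  $\mu(U_{h}\cap U_{s\cdot h'})>0$ for most $s$. Since $H$ is abelian,
  this implies that
  \begin{equation}
    \label{eq:commute}
    \text{if $x,x'\in\gen{D(g,2\eta)}$, then $[x,s\cdot x']=e$ for most
      $s$.}
  \end{equation}

  Suppose that $S$ is not virtually nilpotent. Finitely generated
  virtually nilpotent groups are finitely presented. So, by Zorn's lemma,
  $S$ has a quotient $\bar S$ that is not virtually nilpotent although all
  its proper quotients are. Bars will denote images in $\bar S$. We have
  $\FC(\bar S)=\{e\}$. Otherwise a nontrivial normal subgroup would be
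  centralized by a subgroup of finite index, and that subgroup would be a
  central extension of a virtually nilpotent group.

  For a subgroup $B\subset S$, let $\mathcal Z(B)$ be the set of
  $c\in\bar S$ such that each $x\in\bar B$ commutes with $\bar s\cdot c$
  for most $s$. This is a subgroup of $\bar S$. Since $\mathcal F$ is
  invariant under conjugation, $\mathcal Z(B)$ is normalized by the image
  of the normalizer of $B$.

  Fix $g\in D$. The orbit of $w_{g}$ is relatively compact, so
  $S_{0}\cdot g$ is covered by finitely many sets $D(h_{j},\eta)$ with
  $h_{1},\dots,h_{m}\in S_{0}\cdot g$. Put
  \begin{equation*}
    N_{j}=\gen{D(h_{j},\eta)}\cap S_{0}\quad\text{and}\quad
    N_{j}^{+}=\gen{D(h_{j},2\eta)}\cap S_{0}.
  \end{equation*}
  By Lemma~\ref{lem:cluster} these subgroups of $A_{g}$ are normal in
  $M_{g}$. Let $B=N_{1}\cdots N_{m}$. Then $M_{g}/B$ is generated by $m$
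  finite normal subgroups, and so is finite. Let
  $B_{g}=\bigcap_{s\in S_{0}}s\cdot B$. The group $A_{g}/B_{g}$ embeds in
  a Cartesian power of a finite group, and hence is locally finite.

  We claim that every nontrivial normal subgroup $X$ of $\bar S_{0}$ meets
  $\mathcal Z(B_{g})$ nontrivially. If $X\cap\bar A_{g}=\{e\}$, then $X$
  centralizes $\bar A_{g}$, and $X\subset\mathcal Z(B_{g})$ because most
  $s$ lie in $S_{0}$. Otherwise put $X_{0}=X\cap\bar A_{g}$. Let
  $X_{j}=X_{j-1}\cap\bar N_{j}^{+}$ if this group is nontrivial, and let
  $X_{j}=X_{j-1}$ if not. Each $X_{j}$ is normal in $\bar A_{g}$. Choose
  $c\in X_{m}\setminus\{e\}$. For each $j$, either $c\in\bar N_{j}^{+}$ or
  $c$ centralizes $\bar N_{j}^{+}$. In the first case
  $c\in\mathcal Z(N_{j})$ by \eqref{eq:commute}. In the second case
  $c\in\mathcal Z(N_{j})$ because $s^{-1}\cdot N_{j}\subset N_{j}^{+}$
  whenever $s\in S_{0}$ and $\|sw_{h_{j}}-w_{h_{j}}\|_{2}<\eta$, which
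  holds for most $s$. So $c\in\mathcal Z(B)\subset\mathcal Z(B_{g})$, as
  claimed.

  Let $g_{1},\dots,g_{l}$ represent the $S_{0}$-classes in $D$, and let
  $\Pi=B_{g_{1}}\cdots B_{g_{l}}$. Applying the claim $l$ times, starting
  from $X=\bar S_{0}$, we find that $\mathcal Z(\Pi)$ contains an element
  $c\ne e$.

  We check that $\Pi$ has finite index in $S$. The group
  $\Pi_{1}=A_{g_{1}}\cdots A_{g_{l}}$ is normal in $S$. For each $g\in D$
  it contains $[g,S_{0}]$ and a positive power of $g$. Thus $S/\Pi_{1}$ is
  central-by-finite and is generated by finitely many torsion elements. By
  Schur's theorem it is finite. Then $\Pi_{1}/\Pi$ is finitely generated
  and is a product of locally finite normal subgroups, so it too is
  finite.

  In particular, $\Pi$ is finitely generated. Hence a single conjugate of
  $c$ centralizes $\bar\Pi$. This contradicts $\FC(\bar S)=\{e\}$.
\end{proof}

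For part (b) we need two more lemmas. The first is a version of
Dietzmann's lemma for cosets. The second is a special case of Wilson's
analysis of just infinite groups \cite{wilson}, that is, of infinite
groups whose proper quotients are all finite.

\begin{lemma}
  \label{lem:dietzmann}
  Let $\Lambda$ be a group generated by a conjugation-invariant set
  $\Delta$ whose elements satisfy $x^{m}=e$ for a fixed $m\ge1$. If
  $\Delta$ meets only finitely many left cosets of a subgroup $L$, then
  $L$ has finite index.
\end{lemma}
\begin{proof}
  Let $o$ be the base point of $\Lambda/L$. As $\Delta xo=x\Delta o$,
  every set $\Delta^{j}o$ is finite. Sort the elements of $\Delta$
  according to their restrictions to $\bigcup_{0\le j<m}\Delta^{j}o$. This
  gives finitely many classes, say $q$. A product of $m$ elements from the
  class of $x$ sends $o$ to $x^{m}o=o$. A word in $\Delta$ of length
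  greater than $q(m-1)$ has $m$ letters in one class. We can move these
  letters to the right end, at the cost of conjugating the others, and
  then delete them without changing the image of $o$. So $\Lambda/L$ is
  the union of the $\Delta^{j}o$ with $j\le q(m-1)$.
\end{proof}

\begin{lemma}
  \label{lem:ji}
  Let $J$ be finitely generated and just infinite, but not virtually
  abelian. Then $\FC(J)=\{e\}$. If $B$ is normal in a normal subgroup
  $J_{1}$ of finite index, then $B$ is finitely generated, $\FC(B)$ is
  finite, and $BC_{J}(B)$ has finite index in $J$.
\end{lemma}
\begin{proof}
  If $\FC(J)$ were nontrivial, it would be finitely generated and of
  finite index, and $J$ would be virtually abelian. Also, $J_{1}$ has no
  nontrivial abelian normal subgroup. The $J$-conjugates of one would
  generate a nilpotent normal subgroup of $J$, whose center would have
  finite index.

  We may assume that $B\ne\{e\}$. Let $B_{0}$ be a nontrivial intersection
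  of as many conjugates of $B$ as possible. Distinct conjugates of $B_{0}$
  meet trivially, so they commute. They have trivial centers, so their
  product $\Pi$ is direct. It is normal in $J$, and hence is of finite
  index and finitely generated. Each conjugate of $B_{0}$ either lies in
  $B$ or meets $B$ trivially. Thus $\Pi=\Pi'\times\Pi''$ with
  $\Pi'\subset B$ and $\Pi''\subset C_{J}(B)$. Since $B$ has trivial
  center, $B\cap\Pi=\Pi'$. So the finitely generated group $\Pi'$ has
  finite index in $B$. Finally, $\FC(B)\cap\Pi'\subset\FC(J)=\{e\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:irs}(b)]
  Suppose that $S$ is infinite. Being finitely generated, it has a just
  infinite quotient $\bar S$. Fix $g\in F$ with $\bar g\ne e$. By (b), $g$
  has finite order.

  Suppose first that $\bar S$ has a free abelian normal subgroup $A$ of
  finite index. The torsion elements of the centralizer of $A$ form a
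  finite normal subgroup of $\bar S$, which must be trivial. So there is a
  $v\in S$ such that $\bar v\in A$ does not commute with $\bar g$. For
  some $i\ne j$, the set $U_{v^{i}\cdot g}\cap U_{v^{j}\cdot g}$ has
  positive measure. Then $v^{i}\cdot g$ and $v^{j}\cdot g$ generate a
  finite group, by (b). But $(v^{i}\cdot g)(v^{j}\cdot g)^{-1}$ maps to a
  nontrivial element of $A$, which is absurd. Thus Lemma~\ref{lem:ji}
  applies to $\bar S$.

  Let $\Delta=D(g,\eta)$ and $\Lambda=\gen\Delta$. By
  Lemma~\ref{lem:cluster}, the image of $\Lambda\cap S_{0}$ is normal in
  $\bar A_{g}$. It is therefore normalized by
  $\bar A_{g}C_{\bar S}(\bar A_{g})$, which has finite index by
  Lemma~\ref{lem:ji}. Let $J_{1}$ be the normal core of this subgroup of
  finite index, and apply Lemma~\ref{lem:ji} again, to the intersection of
  $J_{1}$ with the image of $\Lambda\cap S_{0}$. That intersection has
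  finite index in $\bar\Lambda$, and we conclude that
  \begin{equation}
    \label{eq:fg}
    \text{$\bar\Lambda$ is finitely generated and $\FC(\bar\Lambda)$ is
      finite.}
  \end{equation}

  Fix an ultrafilter $p$ containing $\mathcal F$. Let $L$ be the subgroup
  of those $x\in\Lambda$ for which the function
  \begin{equation*}
    s\mapsto (s\cdot g)\,x\,(s\cdot g)^{-1}
  \end{equation*}
  is constant on a member of $p$. We claim that $\Delta$ meets only
  finitely many left cosets of $L$.

  Let $c=\lfloor2/\delta\rfloor$, let $n>4\,c!/\delta$, and take any
  $g_{1},\dots,g_{n}\in\Delta$. Put
  $\Omega_{0}=\set{H:u_{g}(H)\ge\delta/2}$. Since
  $\|u_{g_{i}}-u_{g}\|_{2}<3\eta=\delta/4$,
  \begin{equation*}
    \mu(U_{g_{i}}\cap\Omega_{0})=\int_{\Omega_{0}}u_{g_{i}}\,d\mu
    \ge\int_{\Omega_{0}}u_{g}\,d\mu-\frac\delta4\ge\frac\delta4.
  \end{equation*}
  Hence there is a set $I$ of more than $c!$ indices for which
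  $\Omega=\Omega_{0}\cap\bigcap_{i\in I}U_{g_{i}}$ has positive measure.
  Let $K(s_{1},\dots,s_{k})$ be the group generated by the $g_{i}$ with
  $i\in I$ together with $s_{1}\cdot g,\dots,s_{k}\cdot g$. Using (b), and
  then \eqref{eq:weak} $k$ times, we get
  \begin{align*}
    \lim_{s_{1}\to p}\cdots\lim_{s_{k}\to p}
    \frac1{|K(s_{1},\dots,s_{k})|}
    &\ge\lim_{s_{1}\to p}\cdots\lim_{s_{k}\to p}
    \mu\Bigl(\Omega\cap\bigcap_{j\le k}U_{s_{j}\cdot g}\Bigr)\\
    &=\int_{\Omega}u_{g}^{k}\,d\mu\ge(\delta/2)^{k}\mu(\Omega).
  \end{align*}
  The left-hand side is thus $1/n_{k}$ for an integer
  $n_{k}\le(2/\delta)^{k}/\mu(\Omega)$. Moreover,
  $|K(s_{1},\dots,s_{k})|=n_{k}$ on a member of the product ultrafilter.
  Since $c+1>2/\delta$, there is a $k$ with $n_{k+1}<(c+1)n_{k}$. So we
  can fix a finite group $K=K(s_{1},\dots,s_{k})$ such that
  \begin{equation*}
    [\gen{K,s\cdot g}:K]\le c\quad\text{for all $s$ in a member of $p$.}
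  \end{equation*}
  For each such $s$ there are distinct $i,j\in I$ for which $g_{i}$ and
  $g_{j}$ induce the same permutation of $\gen{K,s\cdot g}/K$. Then
  $(s\cdot g)g_{i}^{-1}g_{j}(s\cdot g)^{-1}$ lies in $K$. There are only
  finitely many possibilities for $i$, $j$ and this element, so one of
  them occurs on a member of $p$. That is, $g_{i}^{-1}g_{j}\in L$ for some
  $i\ne j$. This proves the claim.

  By Lemma~\ref{lem:dietzmann}, $L$ has finite index in $\Lambda$. So
  $\bar L$ is finitely generated by \eqref{eq:fg}. Lift its generators to
  $L$, and choose a member of $p$ on which the corresponding functions are
  all constant and on which $s\cdot g\in\Delta$. For $s$ and $s'$ in this
  set, the image of $(s'\cdot g)^{-1}(s\cdot g)$ lies in $\bar\Lambda$ and
  centralizes $\bar L$. Hence it lies in the finite group
  $\FC(\bar\Lambda)$. It follows that $\bar s\cdot\bar g$ is constant on a
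  member of $p$. So $p$ contains a left coset of the preimage of
  $C_{\bar S}(\bar g)$, and this subgroup must have finite index. But
  $\bar g\ne e$ and $\FC(\bar S)=\{e\}$. This contradiction shows that $S$
  is finite.
\end{proof}

\subsection{The Regular State}
\label{sec:regular}

We return to $G=NC$, and let $\omega$ be the state from
Proposition~\ref{prop:state}. The map $y\mapsto G(y)$ is Borel and
equivariant. Hence
\begin{equation*}
  \int f\,d\mu=\omega\Bigl(\int_{Y}f\bigl(G(y)\bigr)\,dP(y)\Bigr)
  \quad\text{for $f\in C(\Sub(G))$}
\end{equation*}
defines the law $\mu$ of a random subgroup $H$ of $G$.

\begin{lemma}
  \label{lem:inside}
  We have $H\subset N$ almost surely.
\end{lemma}
\begin{proof}
  Let $K$ be a finitely generated subgroup of $G$. For a finite set
  $F\subset G$, the set
  $\mathcal U_{F}=\set{H:K\subset\gen{H\cap F}^{(d)}}$ is clopen. Let
  $B_{F}$ be its preimage in $Y$. By \eqref{eq:length},
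  $P(B_{F})\le Q_{K}$, so $\mu(\mathcal U_{F})\le1/|K|$. Letting $F$
  increase, we get $\mu(K\subset H^{(d)})\le1/|K|$. By
  Proposition~\ref{prop:irs}(b), $H^{(d)}\subset N$ almost surely.

  Thus $HN/N$ is a random subgroup of $G/N$ of derived length at most $d$.
  If it is not almost surely trivial, consider the last term of its
  derived series that is not. That term is an abelian random subgroup, and
  Proposition~\ref{prop:irs}(a) gives $\Rad(G/N)\ne\{e\}$. This
  contradicts Lemma~\ref{lem:reduce}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Fix finite sets $F_{1}\subset N\setminus\{e\}$ and
  $F_{2}\subset G\setminus N$, and let $\epsilon>0$. Choose a nonempty
  finite set $T\subset N$ with $|Tn\bigtriangleup T|<\epsilon|T|$ for
  $n\in F_{1}$. Join two distinct points of $Y$ if an element of
  $TF_{2}T^{-1}$ carries one to the other. A Borel graph of bounded degree
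  has a proper Borel coloring with finitely many colors
  \cite[Proposition~4.6]{kst}. Let $\theta:Y\to\{1,\dots,q\}$ be one, and
  put
  \begin{equation*}
    \xi_{j}(y)=\Bigl(\frac{|\set{t\in T:\theta(ty)=j}|}{|T|}\Bigr)^{1/2}.
  \end{equation*}
  Write $P(f)$ for $\int f\,dP$. Since $\sum_{j}\xi_{j}^{2}=1$, the
  formula
  \begin{equation*}
    \omega'(b)=\sum_{j}\omega\bigl(P(\xi_{j})\,b\,P(\xi_{j})\bigr)
  \end{equation*}
  defines a state on $B(\H)$. By covariance,
  \begin{equation*}
    \omega'(\pi(g))=\omega\bigl(\pi(g)P(k_{g})\bigr),
    \quad\text{where}\quad k_{g}(y)=\sum_{j}\xi_{j}(gy)\xi_{j}(y).
  \end{equation*}

  If $n\in F_{1}$, then for every $y$,
  \begin{equation*}
    0\le1-k_{n}(y)=\frac12\sum_{j}\bigl(\xi_{j}(ny)-\xi_{j}(y)\bigr)^{2}
    \le\frac12\sum_{j}\bigl|\xi_{j}(ny)^{2}-\xi_{j}(y)^{2}\bigr|
    <\epsilon.
  \end{equation*}
  Since $\omega(\pi(n))=0$, this gives $|\omega'(\pi(n))|\le\epsilon$.

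  Now let $g\in F_{2}$. If $k_{g}(y)\ne0$, then $\theta(tgy)=\theta(t'y)$
  for some $t,t'\in T$. Since the coloring is proper, $tgy=t'y$. So
  $k_{g}\le\one_{B}$, where $B$ is the set of $y$ for which $G(y)$ meets
  the finite set $T^{-1}Tg\subset G\setminus N$. By
  Lemma~\ref{lem:inside}, $\omega(P(B))=0$, and the Cauchy--Schwarz
  inequality gives $\omega'(\pi(g))=0$.

  Any weak-$*$ cluster point of the states $\omega'$, as $F_{1}$ and
  $F_{2}$ increase and $\epsilon\to0$, is regular on $G$. Therefore $\pi$
  is injective on $\cs(G)$.
\end{proof}

\end{document}
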